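\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{cor}[proposition]{Corollary}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newenvironment{proof}{{\bf Proof}:}{\vskip 5mm}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\pp}{{\bf P}}
\newcommand{\zz}{{\bf Z}}
\newcommand{\OO}{{\cal O}}
\newcommand{\sr}{\rightarrow}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\Large\bf Isotropy over function fields at an odd prime}\\
\vskip 4mm
{\em Claude. Autonomous unpublished manuscript}
\end{center}
\vskip 4mm
\tableofcontents

\section{Introduction}
This paper studies how isotropic an anisotropic projective variety can
become over a function field. For quadrics and the prime $2$ this is a
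classical problem. We consider it at odd primes.

Throughout, $p$ is an odd prime and $F$ is a field of characteristic
different from $p$. Schemes are quasi-projective over a field, and
$\Ch$ denotes Chow groups modulo $p$. A scheme is {\em anisotropic} if
the degrees of all its closed points are divisible by $p$. Let $Y$ be
a closed subscheme of $\pp^{n-1}$ and $E/F$ a field extension. The {\em
isotropy index} $i(Y_E)$ is the largest $i$ such that $Y_E$ contains a
closed subvariety of dimension $i-1$ and of degree prime to $p$. It is
zero if there is no such subvariety. If the equations of $Y$ vanish on
an $i$-dimensional subspace of $E^n$, then $i(Y_E)\ge i$. At the prime
$2$ the same definition gives the Witt index of a smooth quadric.

Let $X$ be an anisotropic hypersurface of degree $p$ in more than $p^s$
variables or, in characteristic zero, a norm variety of dimension
$p^s-1$. Our main goal is to prove that for every anisotropic
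$Y\subset\pp^{n-1}$ the index $i=i(Y_{F(X)})$ satisfies
\begin{equation}
\label{main}
i\le (p-1)\,p^s\left\lfloor\frac{n-i}{p^s}\right\rfloor .
\end{equation}
Both $Y$ and the hypersurface $X$ may be singular. If $k=(p-1)n-pi$,
then $k\ge 0$ and (\ref{main}) implies
\begin{equation}
\label{gaps}
n=ap^{s+1}+\epsilon\quad\mbox{with $a\ge 0$ and }
-k\le\epsilon\le \frac{k}{p-1}.
\end{equation}
In particular the largest possible index $(p-1)n/p$ occurs only when
$p^{s+1}$ divides $n$.

For $n\le p^s$ the inequality says that $Y$ stays anisotropic. For
quadrics this is the separation theorem of Hoffmann \cite{Hof}. For
smooth hypersurfaces of prime degree it is a known consequence of the
degree formula of Rost \cite{Rost, Mer}, and for quasilinear
hypersurfaces in characteristic $p$ it is due to Scully \cite{Sc1}.
The separation theorem gives no information when $n>p^s$, whereas
(\ref{main}) is a restriction for arbitrarily large $n$. Formula
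(\ref{gaps}) is the odd-primary form of the periodic extension of
Hoffmann's theorem which Scully proposed for quadratic forms in
\cite{Sc2}; see also \cite{Sc3}.

We deduce (\ref{main}) from a statement about an arbitrary smooth
projective variety $M$. Suppose that a class $y\in\Ch^m(M)$ can be
moved, over $F(X)$, into an anisotropic subscheme defined over $F$.
Then the reduced powers
\begin{equation}
\label{nil}
P^j(y),\qquad j\ge m-(p^s-1),
\end{equation}
are numerically trivial (Theorem \ref{depth}). This range is optimal
for all $p$ and $s$. The closest earlier statements are the theorems on
rationality of cycles of Vishik \cite{Vis} for quadrics and of Karpenko
and Merkurjev \cite{KM2} for norm varieties. They conclude rationality
instead of numerical triviality, and for norm varieties their range is
governed by $(p^s-1)/(p-1)$ instead of $p^s-1$.

For quadrics, Karpenko and Merkurjev \cite{KM1} refined the separation
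theorem by means of the Izhboldin dimension. For an anisotropic
hypersurface $X\subset\pp^{l-1}$ of degree $p$ put
$$I(X)=l-i(X_{F(X)}),\qquad
J(X)=\left\lfloor\frac{I(X)-1}{p-1}\right\rfloor .$$
We show that $p^s-1$ may be replaced by $J(X)$ in (\ref{nil}), and that
$X$ has no rational map to an anisotropic projective variety of
dimension less than $J(X)$. For the generic form in $p^{s+1}$ variables
this raises the bound $p^s-1$ of the degree formula to
$p^s+p^{s-1}+\dots+p$.

Two questions are not settled here. We show that (\ref{main}) is the
only restriction on $(n,i)$ for $s=1$, but we do not know whether this
is so for $s\ge 2$. Also, a literal analog of the theorem of \cite{KM1}
would have $I(X)-1$ in place of $J(X)$, and we do not prove it.

The invariant of cyclic powers in Section \ref{actions} is Rost's
\cite{Rost}; compare \cite{Hau} for $p=2$. The idea of spreading a
cycle over $X\times M$ and applying a power operation to it is Vishik's
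\cite{Vis}. The passage from Steenrod operations to isotropy indices by
way of binomial coefficients follows \cite{Sc2}. What gives the full
range in (\ref{nil}) is Proposition \ref{gap}, which disposes of every
cycle that does not dominate $X$. As a result we need no information
about the Chow groups or the motive of $X$.

\section{Power operations}
\label{ops}
A scheme which maps to an anisotropic scheme is anisotropic. Anisotropy
is preserved by finite extensions of degree prime to $p$. By
specialization of zero-cycles, a projective anisotropic scheme also
stays anisotropic over purely transcendental extensions.

We recall the reduced powers from \cite{Bro, Mer}. If $Z$ is closed in
a smooth scheme $W$, there is an operation $P=\sum P^j$ on $\Ch(Z)$,
viewed as the Chow group of $W$ with supports in $Z$. The component
$P^j$ raises codimension by $j(p-1)$ and vanishes on classes of
codimension less than $j$. The operation $P$ is compatible with
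products and with pull-backs along morphisms of smooth schemes, and
$P(x)=x+x^p$ for a divisor class $x$. For a vector bundle $E$ with
Chern roots $x_i$ let $w(E)=\prod(1+x_i^{p-1})$. The operation
$$S=w(T_W)^{-1}P$$
on $\Ch(Z)$ does not depend on $W$. It commutes with proper
push-forwards and with field extensions. In particular, if $Z$ is
projective, then
\begin{equation}
\label{degS}
\deg S(z)=\deg z\quad\mbox{in $\zz/p$},
\end{equation}
where $\deg$ is the degree of the zero-dimensional component.

Assume that $F$ contains a primitive $p$-th root of unity, and use it
to identify $G=\zz/p$ with $\mu_p$. We use the equivariant Chow groups
of \cite{EG}. Let $t$ be the first Chern class of the standard
character, and put $\tau=-t^{p-1}$. If $G$ acts freely on $Z$, then
$\CH^G(Z)=\CH(Z/G)$. If it acts trivially, then
$\CH^G(Z)=\CH(Z)[t]/(pt)$.

Let $G$ act on $Z^p$ by cyclic permutations. The cartesian power of a
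cycle defines a map $z\mapsto z^{\times p}$ from $\CH_e(Z)$ to
$\CH^G_{pe}(Z^p)$. It commutes with push-forwards along closed
embeddings and with external products. It is additive up to transfers
from the trivial subgroup, and such transfers are annihilated by $t$.
If $z$ has codimension $m$ in $W$, then the refined pull-back along the
diagonal $\Delta:W\sr W^p$ is given, by the construction of $P$, by
\begin{equation}
\label{total}
\Delta^!(z^{\times p})=\sum_{j=0}^m\tau^{m-j}P^j(z)
\quad\mbox{in $\Ch(Z)[t]$}.
\end{equation}

Now let $F$ be arbitrary and let $Z$ be projective and anisotropic. The
formula $\delta(z)=\deg(z)/p$ defines a homomorphism $\Ch_0(Z)\sr\zz/p$.
We extend it by zero to classes of positive dimension and set
$$\sigma=\delta\circ S:\Ch(Z)\sr\zz/p .$$
The homomorphism $\sigma$ commutes with push-forwards along morphisms
of projective anisotropic schemes. This is the form in which we use the
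degree formula.

\begin{example}\rm
\label{hyp}
Let $X\subset\pp^{d+1}$ be an anisotropic hypersurface of degree $p$,
where $d=p^s-1$, and let $h$ be the hyperplane class. Since
$c_1(\OO(X))=ph$, we have $P[X]=[X]$. Since $h^{p^s}=0$ on $X$, we get
$$S[X]=(1+h^{p-1})^{-p^s-1}[X]=(1+h^{p-1})^{-1}[X].$$
Hence $\sigma[X]=\pm\delta(h^d[X])=\pm1$.
\end{example}

\section{Actions with anisotropic fixed points}
\label{actions}
In this section $F$ contains a primitive $p$-th root of unity. Let $T$
be a projective $G$-scheme whose fixed subscheme $T^G$ is anisotropic.
The action on $U=T-T^G$ is free. Since $p$ is invertible, $T^G$ embeds
in the projective scheme $T/G$, as the complement of $U/G$. The degree
modulo $p$ is therefore well defined on $\Ch_0(U/G)$, and we get a
homomorphism
$$\rho:\Ch_0^G(T)\sr\Ch_0^G(U)=\Ch_0(U/G)\sr\zz/p .$$

\begin{lemma}
\label{rho}
The homomorphism $\rho$ commutes with push-forwards along equivariant
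morphisms of such schemes. It is zero if $T$ has a $G$-invariant
morphism to an anisotropic scheme.
\end{lemma}
\begin{proof}
Let $T'\sr T$ be an equivariant morphism. The group $\Ch_0^G(T')$ is
generated by classes supported on the fixed subscheme and by free
orbits, that is, closed points of $U'/G$. Classes of the first kind
give zero on both $T'$ and $T$. An orbit which maps to $U$ gives the
same degree on both. An orbit which maps to $T^G$ gives zero on $T$. It
also gives zero on $T'$, because the corresponding point of $U'/G$ maps
to $T^G$. Under the hypothesis of the second statement $U/G$ is
anisotropic.
\end{proof}

The next lemma is Rost's computation of his invariant. We include a
proof because our varieties may be singular.

\begin{lemma}
\label{eta}
Let $X$ be an integral projective anisotropic scheme of dimension
$d>0$, where $p-1$ divides $d$. Then
$\rho(t^{pd}[X]^{\times p})=\pm\sigma[X]$.
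\end{lemma}
\begin{proof}
The fixed subscheme of $X^p$ is the diagonal. By the localization
sequence we may write, with integral coefficients,
\begin{equation}
\label{loc}
t^{pd}[X]^{\times p}=z'+\Delta_*\Big(\sum_j t^jz_j\Big),
\end{equation}
where $z'$ is a combination of free orbits and $z_j\in\CH_j(X)$.
Forgetting the action sends $t$ to zero, so
$p\deg(z'/G)+\deg z_0=0$. Thus
$\rho(t^{pd}[X]^{\times p})=-\delta(z_0)$.

Embed $X$ in a smooth scheme $W$ and apply $\Delta^!$ to (\ref{loc})
modulo $p$. The class $z'$ goes to zero. The composition
$\Delta^!\Delta_*$ is multiplication by the equivariant Euler class of
the normal bundle of $W$ in $W^p$. In terms of the Chern roots $x_i$ of
$T_W$ this class is
$$\prod_i\prod_{a=1}^{p-1}(x_i+at)=\prod_i(\tau+x_i^{p-1}).$$
Dividing (\ref{total}) by it in $\Ch(X)[t,t^{-1}]$, we get
$$\sum_jt^jz_j=t^{pd}\sum_k\tau^{-d-k}S_k[X],$$
where $S_k[X]$ is the component of $S[X]$ of dimension $d-k(p-1)$. For
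$k=d/(p-1)$ we have $t^{pd}\tau^{-d-k}=\pm1$. Hence $z_0=\pm S_k[X]$.
\end{proof}

The following lemma is an algebraic counterpart of the relation of
Conner and Floyd \cite{CF} between a free $G$-manifold and its
quotient.

\begin{lemma}
\label{kummer}
Let $B$ be an integral projective scheme of dimension $d=p^s-1$, let
$L$ be a line bundle on $B$, and let $\gamma$ be a section of
$L^{\otimes p}$. Let $Z$ be the subscheme $\{v^p=\gamma\}$ of the total
space of $L$. If $Z$ is anisotropic, then
$$\sigma[Z]=(-1)^s\deg(c_1(L)^d[B]).$$
\end{lemma}
\begin{proof}
Writing $L$ as a difference of very ample bundles, we embed $B$ in a
product $W_0$ of two projective spaces to which $L$ extends. Let $W'$
and $W$ be the total spaces of $L$ and $L^{\otimes p}$ over $W_0$, and
let $\pi:W'\sr W$ be the $p$-th power map. It is finite and flat of
degree $p$. The section $\gamma$ embeds $B$ in $W$, and
$Z=\pi^{-1}(B)$.

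Put $x=c_1(L)$. Modulo $p$ we have $w(T_W)=w(T_{W_0})$ and
$w(T_{W'})=w(T_{W_0})(1+x^{p-1})$. Since $P[Z]=\pi^*P[B]$, it follows
that
$$S[Z]=\pi^*\big((1+x^{p-1})^{-1}S[B]\big).$$
Consider the power series $u=\sum_{r\ge0}(-1)^rx^{p^r-1}$. In
$\zz/p[[x]]$ one has
$$u(x+x^p)=\frac{\sum_r(-1)^r(x^{p^r}+x^{p^{r+1}})}{x+x^p}
=\frac{1}{1+x^{p-1}}.$$
Therefore $S[Z]=\pi^*S(u[B])$. We have $\delta\circ\pi^*=\deg$, so
(\ref{degS}) gives
$$\sigma[Z]=\deg S(u[B])=\deg(u[B])=(-1)^s\deg(x^d[B]).$$
\end{proof}

\begin{proposition}
\label{gap}
Let $d=p^s-1$ and let $C$ be a projective anisotropic scheme of
dimension less than $d$. Let $T$ be a projective $G$-scheme which has a
morphism to $C$, with no equivariance assumed. Then $\rho(t^dz)=0$ for
all $z\in\Ch_d^G(T)$.
\end{proposition}
\begin{proof}
The scheme $T$ is anisotropic, so $\rho$ is defined. The number
$\rho(t^dz)$ depends only on the image of $z$ in $\Ch_d(U/G)$. We may
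assume that this image is the class of an integral closed subscheme
$B^0$. The preimage $Z^0\subset U$ of $B^0$ is a $\mu_p$-torsor. Thus
$Z^0=\{v^p=\gamma\}$ for a line bundle $L$ on $B^0$ with $c_1(L)=t$ and
a trivialization $\gamma$ of $L^{\otimes p}$.

Modify the closure of $B^0$ in $T/G$ outside $B^0$, so as to obtain an
integral projective scheme $B\supset B^0$ to which $L$ extends and in
which $B-B^0$ is the support of an effective Cartier divisor. After
twisting $L$ by a multiple of this divisor, $\gamma$ extends to a
section over $B$. The boundary $B-B^0$ maps to $T^G$ and is therefore
anisotropic. Hence
$$\rho(t^dz)=\deg(c_1(L)^d[B]).$$

Let $Z=\{v^p=\gamma\}$ over $B$. It is anisotropic, because $Z^0$ maps
to $C$ and $Z-Z^0$ maps to $B-B^0$. It is flat over $B$, so its reduced
open subscheme $Z^0$ is dense. Let $Z'\subset Z\times C$ be the closure
of the graph of $Z^0\sr C$. The push-forward of $[Z']$ to $Z$ is $[Z]$.
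Its push-forward to $C$ is zero, since $\dim C<d$. Thus
$\sigma[Z]=\sigma[Z']=0$, and Lemma \ref{kummer} finishes the proof.
\end{proof}

\section{Cycles with anisotropic support}
Let $M$ be a smooth projective equidimensional scheme over $F$ and $Y$
a closed subscheme. A class $y\in\Ch^m(M)$ is {\em supported on $Y$
over $E$} if its restriction to $(M-Y)_E$ is zero. A class
$y\in\Ch(M)$ is {\em numerically trivial} if $\deg(zy)=0$ in $\zz/p$
for all $z\in\Ch(M)$. A class which is supported over $F$ on an
anisotropic subscheme is numerically trivial.

\begin{definition}
\label{defdepth}
An extension $E/F$ has depth at least $J$ if the following holds for
all $M$, all anisotropic closed subschemes $Y\subset M$ and all $m$. If
$y\in\Ch^m(M)$ is supported on $Y$ over $E$, then $P^j(y)$ is
numerically trivial for every $j\ge m-J$.
\end{definition}

\begin{lemma}
\label{change}
Let $F'/F$ be either purely transcendental or finite of degree prime to
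$p$, and let $E'$ be an extension of $F$ containing $F'$ and $E$. If
$E'/F'$ has depth at least $J$, then so does $E/F$.
\end{lemma}
\begin{proof}
The scheme $Y_{F'}$ is anisotropic, $y$ is supported on it over $E'$,
and the numbers $\deg(zP^j(y))$ do not change under field extensions.
\end{proof}

\begin{theorem}
\label{depth}
Let $X$ be an integral projective anisotropic scheme of dimension
$d=p^s-1$, where $s\ge1$, such that $\sigma[X]\ne0$. Then $F(X)/F$ has
depth at least $d$.
\end{theorem}
\begin{proof}
After a primitive $p$-th root of unity is adjoined, $\sigma$ is nonzero
on some irreducible component of $X$. By Lemma \ref{change} we may
therefore assume that $F$ contains such a root.

Let $M$, $Y$ and $y$ be as in Definition \ref{defdepth}, and let
$e=\dim M$. Fix $j\ge 0$ with $m-d\le j\le m$ and a class $z\in\Ch(M)$
of codimension $e-m-j(p-1)$. Put
$$c=pd-(p-1)(m-j).$$
The condition on $j$ gives $c\ge d>0$. Let $G$ act trivially on $M$.
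The fixed subscheme of $X^p\times M$ is then $X\times M$, which is
anisotropic. For $\alpha\in\CH_{d+e-m}(X\times M)$ set
$$\phi(\alpha)=\rho\big(t^c\,z\cdot\Delta^!(\alpha^{\times p})\big),$$
where $\Delta^!$ is the refined pull-back from $X^p\times M^p$ to
$X^p\times M$ along the diagonal of $M$. The class
$\Delta^!(\alpha^{\times p})$ has dimension $pd+e-pm$, so the argument
of $\rho$ has dimension zero. Since $t$ annihilates transfers, $\phi$
is additive. It takes values in $\zz/p$ and is therefore defined on
$\Ch_{d+e-m}(X\times M)$.

By the continuity of Chow groups there is a dense open $U\subset X$
such that $[U]\times y$ vanishes on $U\times(M-Y)$. Let $C=X-U$. The
localization sequence gives
$$[X]\times y=\alpha+\beta,$$
where $\alpha$ comes from $X\times Y$ and $\beta$ comes from
$C\times M$.

The class $z\cdot\Delta^!(\alpha^{\times p})$ comes from
$X^p\times Y$. This scheme has an invariant morphism to $Y$, so
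$\phi(\alpha)=0$ by Lemma \ref{rho}. The class
$z\cdot\Delta^!(\beta^{\times p})$ comes from $C^p\times M$. This
scheme maps to $C$ by the first projection, and $c\ge d$. Hence
$\phi(\beta)=0$ by Lemma \ref{rho} and Proposition \ref{gap}. It
follows that $\phi([X]\times y)=0$.

On the other hand, (\ref{total}) gives
$$\phi([X]\times y)=\sum_{k=0}^m
\rho\big(t^c\tau^{m-k}[X]^{\times p}\times zP^k(y)\big).$$
We compute each term by pushing forward to $X^p$. The class $zP^k(y)$
has dimension zero only for $k=j$, so the other terms vanish. Since
$t^c\tau^{m-j}=\pm t^{pd}$, Lemma \ref{eta} gives
$$\phi([X]\times y)=\pm\sigma[X]\deg(zP^j(y)).$$
Therefore $\deg(zP^j(y))=0$.
\end{proof}

\begin{remark}\rm
\label{optimal}
The number $d$ cannot be increased. Let $X$ be as in Example \ref{hyp},
and take $M=\pp^{d+1}$ and $Y=X$. The class $y=h^{d+1}$ of a rational
point is supported on $Y$ over $F(X)$, but $P^0(y)=y$ is not
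numerically trivial.
\end{remark}

Let $s_d(X)$ denote the characteristic number of a smooth projective
variety $X$ given by the sum of the $d$-th powers of the Chern roots of
$T_X$. Following Rost and Voevodsky, one calls $X$ a {\em
$\nu_s$-variety} if it has dimension $d=p^s-1$ and $s_d(X)$ is not
divisible by $p^2$. The norm varieties of nonzero symbols in
$K^M_{s+1}(F)/p$ are $\nu_s$-varieties \cite{Rost, SJ}.

\begin{cor}
\label{nu}
If $F$ has characteristic zero and $X$ is a $\nu_s$-variety with
$s\ge1$, then $F(X)/F$ has depth at least $p^s-1$.
\end{cor}
\begin{proof}
If $X$ is anisotropic, apply Theorem \ref{depth} and Proposition
\ref{numbers}. Otherwise $X$ has a closed point $x$ of degree prime to
$p$. Since $X$ is smooth, we can specialize from $F(X)$ to $F(x)$ and
then push forward to $F$. This shows that a class $y$ supported on $Y$
over $F(X)$ is supported on $Y$ over $F$. The same then holds for all
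$P^j(y)$.
\end{proof}

\section{Hypersurfaces of degree $p$}
In this section $X\subset\pp(V)$ is an anisotropic hypersurface of
degree $p$, and $l=\dim V\ge2$. A factor of its equation of degree less
than $p$ would give a zero-cycle of degree prime to $p$, so $X$ is
integral. Projection from a rational point makes $F(X)$ an extension of
degree $p$ of a rational function field. Hence $F(X)/F$ is separable
and $X$ is generically smooth.

\begin{proposition}
\label{hypdepth}
If $l>p^s$ with $s\ge1$, then $F(X)/F$ has depth at least $p^s-1$.
\end{proposition}
\begin{proof}
Let $X'$ be the generic linear section of $X$ of dimension $p^s-1$. It
is an anisotropic hypersurface of degree $p$ over a purely
transcendental extension $F'/F$, and $F'(X')$ contains $F(X)$. Apply
Example \ref{hyp}, Theorem \ref{depth} and Lemma \ref{change}.
\end{proof}

We now take the index of $X$ over its own function field into account.
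Put $c=i(X_{F(X)})-1$. Let $A\sr\pp(V)$ be the vector bundle whose
fiber at $v$ consists of the $c$-tuples of linear forms vanishing at
$v$. The field $K=F(A)$ is purely transcendental over $F$. Over $K$ we
have a point $v$ and a linear subspace $\Lambda$ of codimension $c$
containing it. Let $B$ be the projective space of lines in $\Lambda$
through $v$. Its dimension is $l-2-c=I(X)-1$. Projection from $v$ is a
finite flat morphism
$$\pi:X_K\cap\Lambda\sr B,\qquad
\pi_*\OO=\OO\oplus\OO(-1)\oplus\dots\oplus\OO(1-p).$$
If $h$ is the hyperplane class of $B$, the total Chern class of
$\pi_*\OO$ modulo $p$ is
\begin{equation}
\label{chern}
\prod_{a=0}^{p-1}(1-ah)=1-h^{p-1}.
\end{equation}

\begin{lemma}
\label{generic}
Let $U\subset X$ be a dense open subscheme defined over $F$. There is
an open subscheme $B^0\subset B$ with anisotropic complement such that
$\pi$ is \'etale over $B^0$ and $\pi^{-1}(B^0)\subset U_K$.
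\end{lemma}
\begin{proof}
Put $C=X-U$. Let $B^0$ be the complement of the union of the branch
locus and $\pi(C_K\cap\Lambda)$. Let $b\in B$ be a closed point of
degree prime to $p$. We have to show that $b\in B^0$. The fiber
$\pi^{-1}(b)$ is anisotropic of length $p$ over $K(b)$. It is therefore
the spectrum of a field extension of degree $p$, and in particular it
is \'etale. If $b\notin B^0$, this fiber is contained in $C_K$.

Assume that this happens. Let $H$ be the projective $A$-scheme of pairs
consisting of a line through $v$ on which the $c$ forms vanish and a
subscheme of length $p$ of this line contained in $C$. The generic
fiber of $H$ has a zero-cycle of degree prime to $p$. The preimage of
$X$ in $A$ is an integral divisor. By specialization, the fiber of $H$
at its generic point $\xi$ also has a zero-cycle of degree prime to
$p$.

Over $\xi$ the point $v$ is the generic point $x$ of $X$, which is not
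in $C$. A line occurring in this fiber thus meets $X$ in a subscheme of
length at least $p+1$, and so it lies in $X$. Let
$R\subset\pp^{l-2}_{F(X)}$ be the scheme of lines in $X$ through $x$.
We have shown that the section of $R$ by $c$ generic linear forms has a
zero-cycle of degree prime to $p$.

This section is the generic fiber, over the space of $c$-tuples of
linear forms, of a vector bundle on $R$. By homotopy invariance and
localization, every zero-cycle class on it is cut out from a class in
$\CH_c(R)$, which has the same degree. Hence $R$ contains a subvariety
of dimension $c$ and of degree prime to $p$. The cone over it with
vertex $x$ is a subvariety of $X_{F(X)}$ of dimension $c+1$ and of the
same degree. This contradicts the definition of $c$.
\end{proof}

\begin{theorem}
\label{izh}
The extension $F(X)/F$ has depth at least $J(X)$.
\end{theorem}
\begin{proof}
Isotropy indices do not change under finite extensions of degree prime
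to $p$. By Lemma \ref{change} we may assume that $F$ contains a
primitive $p$-th root of unity. Let $M$, $Y$ and $y$ be as in
Definition \ref{defdepth}, and put $M^0=M-Y$. Choose a smooth dense
open $U\subset X$ such that $[U]\times y=0$ in $\Ch(U\times M^0)$.
Taking the $p$-th cartesian power and using (\ref{total}), we get
\begin{equation}
\label{rel}
\sum_k\tau^{m-k}P^k(y)=0\quad\mbox{in $\Ch^G(U^p\times M^0)$}.
\end{equation}

Let $B^0$ be as in Lemma \ref{generic}, and let $Z\sr B^0$ be the
scheme of orderings of the fibers of $\pi$. It is a torsor under the
symmetric group, and it has an equivariant morphism to $U^p$. The
quotient $B'=Z/G$ is finite \'etale of degree $(p-1)!$ over $B^0$. The
choice of the first point of an ordering identifies the $G$-torsor
$Z\sr B'$ with the pull-back of $\pi$. The pull-back of $\pi_*\OO$ to
$B'$ is therefore the sum of the line bundles associated with the
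characters of $G$, and its total Chern class is $1-t^{p-1}$. Comparing
with (\ref{chern}), we find that $\tau=-h^{p-1}$ on $B'$.

Pull (\ref{rel}) back to $\Ch^G(Z\times M^0)=\Ch(B'\times M^0)$ and
push it forward to $B^0\times M^0$. Since $(p-1)!$ is prime to $p$, the
class
$$\sum_k(-h^{p-1})^{m-k}\times P^k(y)\in\Ch(B\times_K M_K)$$
vanishes on $B^0\times M^0$. The complement of this open subscheme is
anisotropic over $K$, so the class is numerically trivial. Let
$m-J(X)\le j\le m$, and let $z\in\Ch(M)$ have dimension equal to the
codimension of $P^j(y)$. Multiplying by
$h^{I(X)-1-(p-1)(m-j)}\times z$ and taking the degree, we obtain
$\deg(zP^j(y))=0$.
\end{proof}

\begin{theorem}
\label{maps}
If there is a rational map from $X$ to a projective anisotropic scheme
$Y$, then $\dim Y\ge J(X)$.
\end{theorem}
\begin{proof}
We may assume that $Y$ is integral of dimension $e$ and that the map is
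dominant. The extension $F(Y)/F$ is separable, so it is generated by
$e+1$ elements. Thus a dense open $Y^0\subset Y$ embeds in
${\bf A}^{e+1}$. Choose a dense open $U\subset X$ which maps to $Y^0$,
and take $B^0$ as in Lemma \ref{generic}.

Let $Q=\pi_*\OO/\OO$. The $e+1$ coordinate functions on $U$ define a
section of $Q^{\oplus(e+1)}$ over $B^0$. If this section vanishes at a
closed point $b$, then the coordinates of the image of $\pi^{-1}(b)$
lie in $K(b)$, and $Y$ has a $K(b)$-point. The zero scheme of the
section is therefore anisotropic, and so is its union with $B-B^0$. The
top Chern class of $Q^{\oplus(e+1)}$ is supported on this union and is
thus numerically trivial. By (\ref{chern}) it equals
$\pm h^{(p-1)(e+1)}$. Hence $(p-1)(e+1)>I(X)-1$, which means that
$e\ge J(X)$.
\end{proof}

\begin{example}\rm
Let $X$ be given by the generic form of degree $p$ in $l\ge3$
variables, over the field generated by its coefficients. The forms
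vanishing at a point make up a vector bundle over $\pp(V)$. The forms
vanishing at two distinct points make up a vector bundle over the
complement of the diagonal in $\pp(V)^2$. It follows that the Chow
groups of $X$, and those of the complement of the tautological point in
$X_{F(X)}$, are generated by powers of the hyperplane class. Hence $X$
is anisotropic and $I(X)=l-1$. For $l=p^{s+1}$ we get
$J(X)=p^s+\dots+p$, which exceeds the bound $p^s-1$ of Proposition
\ref{hypdepth}.
\end{example}

\section{Isotropy indices}

\begin{proposition}
\label{binom}
Let $E/F$ have depth at least $J$ and let $Y\subset\pp^{n-1}$ be an
anisotropic closed subscheme. Put $i=i(Y_E)$ and $N=n-i$. Then
$i\le(p-1)j$ for every $j\ge N-J$ such that $\binom{N}{j}$ is not
divisible by $p$.
\end{proposition}
\begin{proof}
We may assume that $i>0$. The scheme $Y_E$ contains a subvariety whose
class in $\Ch(\pp^{n-1}_E)$ is a nonzero multiple of $h^N$. Thus $h^N$
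is supported on $Y$ over $E$, and the class
$$P^j(h^N)=\binom{N}{j}h^{N+(p-1)j}$$
is numerically trivial. This forces $N+(p-1)j\ge n$.
\end{proof}

\begin{theorem}
\label{index}
Let $s\ge1$ and let $X$ be one of the following:
\begin{enumerate}
\item an anisotropic hypersurface of degree $p$ in more than $p^s$
variables;
\item an integral projective anisotropic scheme of dimension $p^s-1$
with $\sigma[X]\ne0$;
\item a $\nu_s$-variety over a field of characteristic zero.
\end{enumerate}
Then (\ref{main}) and (\ref{gaps}) hold for every anisotropic closed
subscheme $Y\subset\pp^{n-1}$, with $i=i(Y_{F(X)})$.
\end{theorem}
\begin{proof}
By Proposition \ref{hypdepth}, Theorem \ref{depth} or Corollary
\ref{nu}, the extension $F(X)/F$ has depth at least $p^s-1$. Write
$N=n-i=ap^s+r$ with $0\le r<p^s$. For $j=ap^s$ we have
$j\ge N-(p^s-1)$, and $\binom{N}{j}\equiv1$ modulo $p$ by Lucas's
theorem. Proposition \ref{binom} gives $i\le(p-1)ap^s$, which is
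(\ref{main}).

It follows that $k=(p-1)N-i\ge(p-1)r$. Since $n=pN-k$, we have
$n=ap^{s+1}+\epsilon$ with $\epsilon=pr-k$, and this number lies
between $-k$ and $k/(p-1)$.
\end{proof}

\begin{cor}
Let $X$ be as in Theorem \ref{index}. Suppose that a system of forms in
$n$ variables over $F$ has no nontrivial zero in any finite extension
of degree prime to $p$, and that it vanishes on a subspace of $F(X)^n$
of codimension $n/p$. Then $p^{s+1}$ divides $n$.
\end{cor}
\begin{proof}
The hypothesis gives $k\le0$, so $k=0$ and $\epsilon=0$ in
(\ref{gaps}).
\end{proof}

\begin{example}\rm
For $s=1$ the inequality (\ref{main}) is sharp for every $n$. Let $D$
be a central division algebra of degree $p$ over $F_0$ and $X$ its
Severi--Brauer variety. The coefficient of $h^{p-1}$ in
$(1+h^{p-1})^{-p}$ is $-p$, so $\sigma[X]=-1$. Let $N=ap+r$ with
$0\le r<p$, and let $i\le(p-1)pa$. Over the rational function field
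$F=F_0(t_1,\dots,t_a,u_1,\dots,u_r)$ consider the form
$$g=\sum_{k=1}^at_k\,{\rm Nrd}(x_k)+\sum_{k=1}^ru_kz_k^p
\qquad\mbox{on $D_F^a\oplus F^r$}.$$

Give $F$ the monomial valuation with value group $\zz^{a+r}$ and
residue field $F_0$. On a finite extension of degree prime to $p$ it
has a prolongation whose ramification index and residue degree are
prime to $p$. The algebra $D$ remains a division algebra over the
residue field, so the values of the reduced norms are divisible by $p$.
The nonzero terms of $g$ therefore have distinct values, and $g$ has no
nontrivial zero. Thus $g$ defines an anisotropic scheme.

Over $F(X)$ the algebra $D$ splits. The form $g$ then vanishes on the
subspace of codimension $N$ on which all $z_k$ and the first rows of
all the matrices $x_k$ are zero. The restriction of $g$ to any
$F$-subspace of dimension $n=N+i$ therefore defines an anisotropic
scheme whose index over $F(X)$ is at least $i$.
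\end{example}

\begin{remark}\rm
In the first case of Theorem \ref{index} the anisotropy of $X$ cannot
be omitted. A cone over an anisotropic hypersurface $Y$ has a rational
map to $Y$ and may have any number of variables.
\end{remark}

\section{Appendix: Characteristic numbers}
We record the standard comparison between $\sigma$ and $s_d$. It was
used only in Corollary \ref{nu}.

\begin{proposition}
\label{numbers}
Let $X$ be a smooth projective anisotropic variety of dimension
$d=p^s-1>0$ over a field of characteristic zero. Then $\sigma[X]\ne0$
if and only if $X$ is a $\nu_s$-variety.
\end{proposition}
\begin{proof}
The variety $X$ is defined over a field which embeds in ${\bf C}$, so
its Chern numbers determine a class $[X]$ in the $p$-local complex
cobordism ring. All these numbers are divisible by $p$. The ideal of
classes with this property is generated by $p$ and by the classes $v_r$
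of smooth hypersurfaces of degree $p$ and dimension $p^r-1$, $r\ge1$;
see \cite{CF, Lan}. Hence
$$[X]=\lambda v_s+pm_0+\sum_{0<r<s}v_rm_r,$$
where $\lambda\in\zz_{(p)}$ and all the $m_r$ have positive dimension.

Let $\kappa$ be the integral Chern number $\deg w(T)^{-1}$. It is
multiplicative. The cobordism ring is generated by smooth projective
varieties, so (\ref{degS}) shows that $\kappa$ is divisible by $p$ in
positive dimension. The number $s_d$ vanishes on decomposable classes
and is divisible by $p$ on all classes of dimension $p^s-1$. Thus
$$\kappa(X)\equiv\lambda\kappa(v_s),\qquad
s_d(X)\equiv\lambda s_d(v_s)\pmod{p^2}.$$
The computation in Example \ref{hyp} gives $\kappa(v_s)\equiv\pm p$
modulo $p^2$, and $s_d(v_s)=p(p^s+1-p^d)\equiv p$. Since
$\sigma[X]=\kappa(X)/p$ modulo $p$, both conditions say that $\lambda$
is a unit.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bro}
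P. Brosnan.
\newblock Steenrod operations in Chow theory.
\newblock {\em Trans. Amer. Math. Soc.}, 355:1869--1903, 2003.

\bibitem{CF}
P. E. Conner and E. E. Floyd.
\newblock {\em Differentiable periodic maps}.
\newblock Springer, 1964.

\bibitem{EG}
D. Edidin and W. Graham.
\newblock Equivariant intersection theory.
\newblock {\em Invent. Math.}, 131:595--634, 1998.

\bibitem{Hau}
O. Haution.
\newblock Involutions of varieties and Rost's degree formula.
\newblock arXiv:1403.3604.

\bibitem{Hof}
D. W. Hoffmann.
\newblock Isotropy of quadratic forms over the function field of a quadric.
\newblock {\em Math. Z.}, 220:461--476, 1995.

\bibitem{KM1}
N. Karpenko and A. Merkurjev.
\newblock Essential dimension of quadrics.
\newblock {\em Invent. Math.}, 153:361--372, 2003.

\bibitem{KM2}
N. Karpenko and A. Merkurjev.
\newblock On standard norm varieties.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er.}, 46:175--214, 2013.

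\bibitem{Lan}
P. S. Landweber.
\newblock Annihilator ideals and primitive elements in complex bordism.
\newblock {\em Illinois J. Math.}, 17:273--284, 1973.

\bibitem{Mer}
A. Merkurjev.
\newblock Steenrod operations and degree formulas.
\newblock {\em J. Reine Angew. Math.}, 565:13--26, 2003.

\bibitem{Rost}
M. Rost.
\newblock Norm varieties and algebraic cobordism.
\newblock In {\em Proceedings of the ICM (Beijing, 2002)}, vol. II, 77--85.

\bibitem{Sc1}
S. Scully.
\newblock Rational morphisms between quasilinear hypersurfaces.
\newblock arXiv:1111.3869.

\bibitem{Sc2}
S. Scully.
\newblock Hyperbolicity and near hyperbolicity of quadratic forms over
function fields of quadrics.
\newblock arXiv:1609.07100.

\bibitem{Sc3}
S. Scully.
\newblock Extended Karpenko and Karpenko--Merkurjev theorems for
quasilinear quadratic forms.
\newblock arXiv:2409.02059.

\bibitem{SJ}
A. Suslin and S. Joukhovitski.
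\newblock Norm varieties.
\newblock {\em J. Pure Appl. Algebra}, 206:245--276, 2006.

\bibitem{Vis}
A. Vishik.
\newblock Generic points of quadrics and Chow groups.
\newblock {\em Manuscripta Math.}, 122:365--374, 2007.

\end{thebibliography}
\end{document}
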